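\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4}

\newcommand{\ri}{{\mathrm i}}
\newcommand{\p}{\partial}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bJ}{{\bf J}}

\begin{document}
\allowdisplaybreaks

\begin{center}
{\Large\bf Rotationally invariant superintegrable systems with spin:\\[4pt] a short proof of the classification}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Schr\"odinger operators with rotationally invariant $2\times2$ matrix potentials and a non-zero dipole term are considered. Nikitin listed the operators of this kind which have additional integrals of motion of order at most two. A short and self-contained proof of his classification is given, which also determines all the integrals. Tensor integrals are contracted with a null vector $\be$ and expanded in the frame $\be,\bx,\bp$. The determining equations then become two small scalar systems which serve for every rank, and all ranks above two are excluded by one identity.
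\end{abstract}

\section{Introduction}

The Hydrogen atom and the isotropic oscillator have more integrals of motion than their rotational symmetry requires, and this explains their degenerate spectra and explicit solutions. Systems with such a surplus of integrals are called superintegrable. Their classification, begun for scalar potentials in \cite{Fris}, amounts to solving an overdetermined system of differential equations. With spin this system becomes much larger.

For the spin-orbit interaction, first order integrals were classified by Winternitz and Yurdu\c{s}en \cite{WY1,WY2}. Second order scalars and vectors were treated in \cite{DWY}, and two-index tensors in \cite{YTW}. This programme has recently been extended to two interacting spins \cite{TY1,TY2}.

For the dipole interaction, a planar superintegrable system was found by Pron'ko and Stroganov \cite{PS}, and a three-dimensional system with a Laplace-Runge-Lenz vector by Nikitin \cite{NF}. In \cite{N} Nikitin classified the rotationally invariant Hamiltonians with dipole interaction which admit first or second order integrals. The list is short, but the proof that it is complete takes a long appendix of tensor calculations. We know of no other proof.

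The present paper gives a shorter one. The result is that of \cite{N}, and so is the first step, the separation of integrals by rank and parity (compare \cite{DWY}). Two further tools are standard: Weyl symbols, used for integrals of motion by Hietarinta \cite{Hi}, and the encoding of traceless tensors by a null vector $\be$, see \cite{BT}. The simplification comes from expanding the spin part of the symbol in the frame $\be,\bx,\bp$. In this frame the equations are triangular and have the same form for every rank, and their coefficients can be compared without tensor identities. Apart from the symbol calculus and basic facts on the rotation group and its vector invariants, the only result quoted is the description of Killing tensors of Euclidean space.

The classification is stated in section 4, the integrals are verified in section 5, and completeness is proved in the Appendix.

\section{Schr\"odinger-Pauli Hamiltonians}

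Consider $H=-\Delta+F^0+\bs\cdot{\bf F}$, where $\bs$ is the vector of Pauli matrices. The fields $F^0$ and ${\bf F}$ are real and smooth in a shell $r_1<r<r_2$, where $r=|\bx|$ and $0\le r_1<r_2\le\infty$. We write
\begin{gather*}
\rho=r^2,\quad \bn=\bx/r,\quad \bp=-\ri\nabla,\quad \bL=\bx\times\bp,\quad \bJ=\bL+\tfrac12\bs .
\end{gather*}
If $H$ commutes with $\bJ$, then ${\bf F}(\bx)$ is fixed by the rotations about $\bx$. Hence the rotationally invariant Hamiltonians are
\begin{gather}\label{H}
H=-\Delta+V,\qquad V=u(\rho)+\varphi(\rho)\,\bs\cdot\bx .
\end{gather}
We assume that $\varphi\not\equiv0$ and disregard additive constants in $H$. \emph{A prime always denotes $d/d\rho$.}

By an \emph{integral} we mean a differential operator of order at most two, with smooth $2\times2$ matrix coefficients, which commutes with $H$.

\section{Determining equations}

We identify an operator $Q$ with its Weyl symbol
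\begin{gather*}
Q=q_2+q_1+q_0+\bs\cdot(\bA_2+\bA_1+\bA_0),
\end{gather*}
where $q_j$ and $\bA_j$ are homogeneous of degree $j$ in $\bp$. Put
\begin{gather*}
D=\bp\cdot\nabla_x,\qquad E=\bx\cdot\nabla_p .
\end{gather*}
The Moyal expansion of $[H,Q]$ terminates, and the symbol of this commutator is
\begin{gather*}
-2\ri DQ+[V,Q]+\tfrac{\ri}{2}\{\p_{x_a}V,\p_{p_a}Q\}-\tfrac18[\p_{x_a}\p_{x_b}V,\p_{p_a}\p_{p_b}Q].
\end{gather*}
Here the brackets are matrix commutators and anticommutators, and repeated indices are summed. Separating the Pauli matrices and the degrees in $\bp$, we find that $Q$ is an integral if and only if
\begin{align}
&Dq_2=Dq_1=0,\qquad D\bA_2=0,\label{d0}\\
&D\bA_1=\varphi\,\bx\times\bA_2,\label{d1}\\
&D\bA_0=\varphi\,\bx\times\bA_1+u'E\bA_2+\tfrac12\varphi\nabla_pq_2+\varphi'(Eq_2)\,\bx,\label{d2}\\
&{\bf C}=\varphi\,\bx\times\bA_0+u'E\bA_1+\tfrac12\varphi\nabla_pq_1+\varphi'(Eq_1)\,\bx,\label{d3}\\
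&Dq_0=u'Eq_2+\tfrac12\varphi\nabla_p\cdot\bA_2+\varphi'\,\bx\cdot E\bA_2,\label{d4}\\
&0=u'Eq_1+\tfrac12\varphi\nabla_p\cdot\bA_1+\varphi'\,\bx\cdot E\bA_1,\label{d5}
\end{align}
where ${\bf C}=\frac18\p_{x_a}\p_{x_b}(\varphi\bx)\times\p_{p_a}\p_{p_b}\bA_2$. The only property of ${\bf C}$ which we need is that it vanishes when $\bA_2=0$ or $\varphi$ is constant.

A polynomial in $\bp$ annihilated by $D$ is called a Killing tensor. On a connected open subset of $\mathbb R^3$, every Killing tensor is a polynomial in the components of $\bp$ and $\bL$ with constant coefficients \cite{Ta,Th}. By the equations above, the highest order part of an integral is a matrix of Killing tensors. Thus the integrals form a finite-dimensional space, and an integral which vanishes on an open set vanishes everywhere. An integral of order zero is a constant matrix commuting with $\varphi\,\bs\cdot\bx$, hence a multiple of the unit matrix.

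\section{Classification results}

{\bf Theorem.} {\it The integrals of Hamiltonian (\ref{H}) with $\varphi\not\equiv0$ are the linear combinations of $1$, $H$, $J_a$ and $J_aJ_b$, except in the following cases. In each of them exactly the operators shown have to be added to this list:}
\begin{gather}
\begin{split}
&H_1=-\Delta+\frac{\lambda}{r^2}\,\bs\cdot\bn+u,\\
&\qquad Q_1=\bs\cdot\bL+1-\lambda\,\bs\cdot\bn,\quad J_aQ_1;
\end{split}\label{H1}\\
\begin{split}
&H_2=-\Delta+\frac{df}{dr}\,\bs\cdot\bn+f^2-\frac{\alpha}{r},\\
&\qquad Q_2=(\ri\bs\cdot\bp+f)(\bs\cdot\bL+1)+\frac{\alpha}{2}\,\bs\cdot\bn;
\end{split}\label{H2}\\
\begin{split}
&H_3=-\Delta+\frac{\lambda}{r^2}\,\bs\cdot\bn+\frac{\lambda^2}{r^2}-\frac{\alpha}{r},\\
&\qquad Q_1,\quad J_aQ_1,\quad Q_3=Q_2|_{f=-\lambda/r};
\end{split}\label{H3}\\
\begin{split}
&H_4=-\Delta+\frac{\lambda}{r}\,\bs\cdot\bn,\\
&\qquad {\bf R}=\frac12(\bp\times\bJ-\bJ\times\bp)+\frac{\lambda}{2}\,\bn\,(\bs\cdot\bn).
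\end{split}\label{H4}
\end{gather}
{\it Here $\lambda\neq0$ and $\alpha$ are real constants, $u$ and $f$ are arbitrary real radial functions, and $f$ is not constant. The Hamiltonians common to (\ref{H1}) and (\ref{H2}) are the $H_3$, and for them (\ref{H3}) applies.}

\medskip
The last assertion is immediate: $df/dr=\lambda/r^2$ gives $f=-\lambda/r+{\rm const}$, and this constant only shifts $\alpha$ and the energy. Hamiltonian $H_4$ belongs to neither family, since it would require $f=\lambda\ln r+{\rm const}$ with $f^2-\alpha/r$ constant.

This is the list of \cite{N}, with three misprints of its arXiv version corrected. They are the sign of $\lambda$ in $Q_1$, the dipole term of $H_3$, and the factor $\frac12$ in the last term of ${\bf R}$. The last correction agrees with \cite{NF}.

\section{Algebraic properties of integrals of motion}

Let us check that the listed operators are integrals. Put $K=\bs\cdot\bL+1$, $s=\bs\cdot\bn$ and $p_r=-\ri(\p_r+1/r)$. Both $K$ and $s$ commute with $r$ and $p_r$, and $K$ anticommutes with $s$ and with $\bs\cdot\bp$. Moreover,
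\begin{gather*}
s^2=1,\qquad K^2=\bJ^2+\tfrac14=\bL^2+K,\qquad \bs\cdot\bp=s\,(p_r+\ri K/r).
\end{gather*}
Hence $Q_1^2=K^2+\lambda^2$ and
\begin{gather*}
H_1=p_r^2+\frac{Q_1^2-Q_1-\lambda^2}{r^2}+u,
\end{gather*}
which commutes with $Q_1$.

For $X=(\ri\bs\cdot\bp+f)K$ the same relations give
\begin{gather*}
X^2=\Big(-\Delta+s\frac{df}{dr}+f^2\Big)K^2,\qquad Xs+sX=-\frac{2K^2}{r}.
\end{gather*}
Therefore $Q_2^2=H_2K^2+\alpha^2/4$, a relation noted in \cite{N}. Being a rotational scalar, $Q_2$ commutes with $K^2$, so that $[Q_2,H_2]K^2=0$. The principal symbol of $K^2$ is scalar and non-zero on a dense set, and so $[Q_2,H_2]=0$.

The vector ${\bf R}$ is obtained at the end of section A.3 as a solution of all the determining equations.

\section{Discussion}

In \cite{N} the coefficient tensors are parametrized anew for each rank and parity, with up to seven unknown functions, and identities between three-index tensors are needed to compare coefficients. Tensors of rank three and higher are set aside there by counting their components, with the remark that a direct proof is also possible.

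In the proof below there is one system for each parity, whatever the rank, and coefficients are compared by means of the single formula (\ref{star}). For all ranks above two and both parities, the same pair of equations produces a Killing tensor which cannot exist. No analyticity or behaviour at the origin is assumed for the potentials.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}\setcounter{equation}{0}
\section{Solution of the determining equations}

\subsection{Decoupling of the determining equations}

{\bf The null vector.} The rotation group acts on the space of integrals, so this space is spanned by components of symmetric traceless tensor operators of ranks $k=0,1,2,\dots$. Such a tensor is determined by its contractions
\begin{gather*}
Q=Q^{a_1\dots a_k}e_{a_1}\cdots e_{a_k},\qquad \be\in\mathbb C^3,\quad \be\cdot\be=0 .
\end{gather*}
The degree in $\be$ will be called the \emph{weight}, while ``linear'' and ``quadratic'' refer to $\bp$. Put
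\begin{gather*}
z=\be\cdot\bx,\quad \xi=\be\cdot\bp,\quad \eta=\bx\cdot\bp,\quad \tau=\bp^2,\quad \Lambda=\be\cdot\bL .
\end{gather*}
A \emph{form} is a polynomial in $z,\xi,\eta,\tau$ whose coefficients are smooth functions of $\rho$. For fixed $\bx$ these four variables are algebraically independent, so forms can be compared term by term.

For fixed $\bx$, the symbol of $Q$ is a polynomial in $\be,\bp,\bs$ invariant under the rotations about $\bx$. The vector invariants of $SO(n)$ are generated by scalar products and determinants \cite{We}. With $n=2$, this shows that the symbol is a polynomial in the scalar and triple products of $\be,\bx,\bp,\bs$, with coefficients depending on $\rho$. A product of two triple products is a polynomial in scalar products, and
\begin{gather*}
\Lambda{\bf v}=({\bf v}\cdot\bp)\,\be\times\bx-({\bf v}\cdot\bx)\,\be\times\bp+({\bf v}\cdot\be)\,\bL
\end{gather*}
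for any vector ${\bf v}$. Hence each $q_j$ is the sum of a form and $\Lambda$ times a form, and each $\bA_j$ is the sum of a \emph{polar} and an \emph{axial} vector,
\begin{gather*}
{\bf P}=U\be+W\bx+Z\bp,\qquad {\bf X}=Y\,\be\times\bx+G\,\be\times\bp+B\,\bL,
\end{gather*}
whose coefficients are forms. These expansions are unique. Indeed, the two types behave oppositely when $\be,\bx,\bp$ change sign, and both triples of vectors are bases where $\Lambda\neq0$. We have
\begin{gather}\label{frame}
\begin{split}
&D{\bf P}=(DU)\be+(DW)\bx+(DZ+W)\bp,\\
&D{\bf X}=(DY)\,\be\times\bx+(DG+Y)\,\be\times\bp+(DB)\bL,\\
&\bx\times{\bf P}=-U\,\be\times\bx+Z\bL,\\
&\bx\times{\bf X}=(\rho Y+\eta G)\be+(\eta B-zY)\bx-(zG+\rho B)\bp .
\end{split}
\end{gather}

Call $Q$ \emph{even} if $q_2,q_0$ are forms, $\bA_2,\bA_0$ are polar, $q_1$ is $\Lambda$ times a form and $\bA_1$ is axial. Call it \emph{odd} if all these types are reversed. The cross product with $\bx$ exchanges the polar and axial types, so equations (\ref{d0})--(\ref{d5}) hold separately for the even and odd parts of $Q$.

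\medskip\noindent
{\bf Killing tensors.} On forms, $D$ and $E$ are the derivations given by
\begin{gather*}
Dz=\xi,\quad D\rho=2\eta,\quad D\eta=\tau,\quad D\xi=D\tau=0,\\
E\xi=z,\quad E\eta=\rho,\quad E\tau=2\eta,\quad Ez=E\rho=0 .
\end{gather*}
A linear form of weight $m$ is $z^my_1\eta+z^{m-1}y_2\xi$, where $y_1,y_2$ depend on $\rho$, and $y_2=0$ if $m=0$. Its derivative is
\begin{gather}\label{star}
\begin{split}
D(z^my_1\eta+z^{m-1}y_2\xi)={}&z^m(y_1\tau+2y_1'\eta^2)+z^{m-1}(my_1+2y_2')\,\xi\eta\\
&+(m-1)z^{m-2}y_2\,\xi^2 .
\end{split}
\end{gather}
We abbreviate
\begin{gather*}
M=\be\cdot(\bp\times\bL)=z\tau-\xi\eta,\qquad N=z\eta-\rho\xi,
\end{gather*}
so that $DN=M$, $EM=N$ and $EN=0$.

An invariant Killing tensor is a polynomial in $\be,\bp,\bL$, which can be made invariant by averaging. It is therefore a polynomial in their scalar and triple products. Up to second degree in $\bp$ this leaves the linear combinations of
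\begin{gather}\label{kill}
\begin{array}{ll}
\text{weight }0:&1,\quad \tau,\quad \bL^2=\rho\tau-\eta^2;\\
\text{weight }1:&\xi,\quad \Lambda,\quad M;\\
\text{weight }2:&\xi^2,\quad \xi\Lambda,\quad \Lambda^2=-z^2\tau+2z\xi\eta-\rho\xi^2 .
\end{array}
\end{gather}
It follows that a linear form $c$ with $D^2c=0$ is a linear combination of
\begin{gather}\label{clist}
\eta\quad(\text{weight }0),\qquad \xi,\ N\quad(\text{weight }1),\qquad z\xi\quad(\text{weight }2).
\end{gather}
Indeed, after subtracting multiples of $\eta$, $N$ and $z\xi$, we have $Dc=\nu\bL^2$ or $Dc=\nu\Lambda^2$ with constant $\nu$. In the first case (\ref{star}) gives $y_1=\nu\rho$ and $2y_1'=-\nu$. In the second it gives $y_1=-\nu$, $y_2=-\nu\rho$ and $y_1+y_2'=\nu$. So $\nu=0$, and what remains of $c$ is a multiple of $\xi$.

Below, $\beta,\gamma,\delta,\epsilon,\kappa,\mu,\nu$ denote constants. Forms of negative weight are zero.

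\medskip\noindent
{\bf Odd integrals.} By (\ref{d0}), (\ref{frame}) and (\ref{kill}),
\begin{gather*}
\bA_2=-(Dc)\,\be\times\bx+c\,\be\times\bp+\gamma\xi\bL,\qquad D^2c=0,\\
\bA_1=U\be+W\bx+Z\bp,\qquad \bA_0=T\,\be\times\bx,\\
q_2=\epsilon\xi\Lambda,\qquad q_1=\mu\xi,\qquad q_0=0 .
\end{gather*}
Here $\gamma=\mu=0$ unless $k=1$, and $\epsilon=0$ unless $k=2$. The forms $c,U,W$ are linear, and $Z,T$ do not depend on $\bp$. The weight of $c,U,T$ is $k-1$, and that of $W,Z$ is $k$. The three components of (\ref{d1}), and the scalar product of (\ref{d2}) with $\be$, are
\begin{align}
&DU=\varphi(\eta c-\rho Dc),\label{oe}\\
&DW=\varphi(zDc+\gamma\xi\eta),\label{ox}\\
&DZ+W=-\varphi(zc+\gamma\rho\xi),\label{op}\\
&\varphi Z+\gamma u'z+\epsilon\varphi'z^2=0.\label{oz}
\end{align}

\medskip\noindent
{\bf Even integrals.} By (\ref{frame}), equations (\ref{d0}) and (\ref{d1}) give
\begin{gather}
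\bA_2=a\,\be-(Dc)\bx+c\,\bp,\qquad Da=0,\quad D^2c=0,\nonumber\\
\bA_1=-(DG)\,\be\times\bx+G\,\be\times\bp+B\bL,\qquad \bA_0=U\be+W\bx,\nonumber\\
D^2G=\varphi a,\qquad DB=\varphi c.\label{gb}
\end{gather}
Now $a$ is quadratic, $c$ is linear, and $G,B,U,W$ do not depend on $\bp$. The weight of $a,G,U$ is $k-1$, and that of $c,B,W$ is $k$. Subtracting multiples of the even integrals $H$, $\bJ^2$, $\be\cdot\bJ$ and $(\be\cdot\bJ)^2$, we arrange that
\begin{gather*}
q_1=0,\qquad q_2=\epsilon M\ \ (k=1),\qquad q_2=\epsilon\xi^2\ \ (k=2),\qquad q_2=0\ \ (k\neq1,2).
\end{gather*}
The components of (\ref{d2}) along $\be$, $\bx$ and $\bp$ are
\begin{align}
&DU=\varphi(\eta G-\rho DG)+u'Ea+\tfrac12\varphi\,\p_\xi q_2,\label{ee}\\
&DW=\varphi(zDG+\eta B)+u'(c-EDc)+\tfrac12\varphi\,\p_\eta q_2+\varphi'Eq_2,\label{ex}\\
&W=-\varphi(zG+\rho B)+u'Ec+\varphi\,\p_\tau q_2,\label{ep}
\end{align}
and (\ref{d3}) gives
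\begin{gather}\label{eu}
\varphi U=u'(G-EDG)\qquad\text{if $\bA_2=0$ or $\varphi$ is constant.}
\end{gather}

\medskip\noindent
{\bf Zeros of $\varphi$.} Except when treating even scalars, we restrict ourselves to a maximal shell in which $\varphi\neq0$. Nothing is lost, because an integral is determined by its restriction. Moreover, the functions $\varphi$ which produce new integrals there turn out to be $\lambda r^{-3}$ and $\lambda r^{-2}$. They do not tend to zero at any finite radius, so in these cases the shell is the whole domain.

For each rank we first show that there are no odd integrals. All integrals of that rank, including the ones we subtract, are then even.

\subsection{Scalar integrals of motion}

Let $k=0$. In the odd case $c=U=T=0$. Equation (\ref{oz}) gives $Z=0$, and (\ref{op}) gives $W=0$. Thus $Q=0$.

In the even case we may take $Q$ formally self-adjoint, so that $q_j$ and $\bA_j$ are real. We have $a=G=U=0$ and $c=\gamma\eta$. Equations (\ref{gb}), (\ref{ep}) and (\ref{ex}) read
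\begin{gather*}
2B'=\gamma\varphi,\qquad W=\rho(\gamma u'-\varphi B),\qquad 2W'=\varphi B-\gamma u' .
\end{gather*}
Hence $2\rho W'=-W$. So $W=\alpha/(2r)$ with a constant $\alpha$, and
\begin{gather}\label{sc}
\gamma u'=\varphi B+\tfrac12\alpha\rho^{-3/2}.
\end{gather}

If $\gamma\neq0$, normalize $\gamma=1$ and put $f=B$. Then $df/dr=r\varphi$, and (\ref{sc}) integrates to $u=f^2-\alpha/r+{\rm const}$. Thus $H=H_2$. The operator $Q_2$ has $\bA_2=-\bp\times\bL$, that is, $\gamma=1$. Subtracting it, we come to the case $\gamma=0$.

If $\gamma=0$, then $B$ is constant. If $B\neq0$, equation (\ref{sc}) gives $\varphi=\lambda r^{-3}$, so $H=H_1$ and we subtract $BQ_1$. What remains has order zero and is a constant.

\subsection{Vector integrals of motion}

Let $k=1$.

\medskip\noindent
{\bf Odd vectors.} Here $c=\nu\eta$, and (\ref{oe}), (\ref{ox}) read
\begin{gather*}
DU=\nu\varphi(\eta^2-\rho\tau),\qquad DW=\varphi(\nu z\tau+\gamma\xi\eta).
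\end{gather*}
Comparing the terms in $\tau$ and $\eta^2$ by (\ref{star}), we get $-2\nu(\rho\varphi)'=\nu\varphi$ from the first equation and $\nu\varphi'=0$ from the second. Hence $\nu=0$, $U=0$, and $W=h(\rho)\xi$ with $2h'=\gamma\varphi$. Put $Z=z\zeta(\rho)$. By (\ref{op}), $\zeta$ is constant and $h+\zeta=-\gamma\rho\varphi$. Differentiating the last relation, we obtain
\begin{gather}\label{ov}
\gamma(3\varphi+2\rho\varphi')=0 .
\end{gather}
Equation (\ref{d5}) is $\mu u'+\frac12\varphi(h+3\zeta)+\rho\varphi'(h+\zeta)=0$. Thus (\ref{oz}) and (\ref{d5}) become
\begin{gather*}
\gamma u'+\zeta\varphi=0,\qquad \mu u'+\zeta\varphi+\gamma\rho\varphi^2=0 .
\end{gather*}
If $\gamma\neq0$, these equations make $\rho\varphi$ constant, contrary to (\ref{ov}). So $\gamma=\zeta=h=0$ and $\bA_2=\bA_1=0$. Now (\ref{d2}) gives $T=0$, and the $\be$-component of (\ref{d3}) gives $\mu=0$. Thus $Q=0$.

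\medskip\noindent
{\bf Even vectors.} By (\ref{kill}) and (\ref{clist}),
\begin{gather*}
a=\mu\tau+\nu\bL^2,\qquad c=\gamma\xi-\delta N,\qquad q_2=\epsilon M .
\end{gather*}
Put $G=g(\rho)$, $B=zh(\rho)$ and $W=zw(\rho)$. Since $Ec=\gamma z$ and $c-EDc=\gamma\xi$, equations (\ref{gb})--(\ref{ep}) become
\begin{align}
&2g'=\varphi(\mu+\nu\rho),\quad 4g''=-\nu\varphi,\quad h=\varphi(\gamma+\delta\rho),\quad 2h'=-\delta\varphi,\label{v1}\\
&2U'=\varphi\big(g-2\rho g'-\tfrac12\epsilon\big)+2\mu u',\label{v2}\\
&w=\gamma u'-\epsilon\big(\tfrac12\varphi+\rho\varphi'\big),\qquad 2w'=\varphi(2g'+h)+\epsilon\varphi',\label{v3}\\
&w=\gamma u'+\varphi(\epsilon-g-\rho h).\label{v4}
\end{align}
The two expressions for $w$ give
\begin{gather}\label{v5}
g+\rho h=\epsilon\big(\tfrac32+\rho\varphi'/\varphi\big).
\end{gather}

\emph{Let $\bA_2\neq0$.} By (\ref{v1}), both polynomials $\ell=\mu+\nu\rho$ and $\ell=\gamma+\delta\rho$ solve the linear equation
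\begin{gather}\label{v6}
2\ell\varphi'+3\ell'\varphi=0 .
\end{gather}
At least one of them is non-zero, and for this $\ell$ the product $\varphi^2\ell^3$ is a non-zero constant. Differentiating (\ref{v5}), we find
\begin{gather*}
\varphi\,\big(\mu+2\gamma+(\nu+\delta)\rho\big)=-3\epsilon\,(\rho\ell'/\ell)' .
\end{gather*}
If $\ell'=0$, the right side is zero. If $\ell'\neq0$, the right side is rational in $\rho$ and $\varphi$ is not. In both cases $\mu=-2\gamma$ and $\nu=-\delta$. The sum of the two polynomials is then $-\gamma$, and (\ref{v6}) gives $\gamma\varphi'=0$.

Suppose that $\gamma\neq0$. Then $\varphi$ is constant, $\nu=\delta=0$ and $h=-g'=\gamma\varphi$. By (\ref{v3}), $u''=-\frac12\varphi^2$. Equation (\ref{eu}) reads $\varphi U=u'(g-2\rho g')$ and gives $U''=-\gamma\varphi^2$. But (\ref{v2}) gives $2U''=3\gamma\varphi^2$, a contradiction.

Thus $\gamma=\mu=0$ and $\nu=-\delta\neq0$. By (\ref{v6}), $\varphi=\lambda r^{-3}$, so $H=H_1$. We have also shown that $\bA_2$ is unique up to a factor. The integral $(\be\cdot\bJ)Q_1$ has $\bA_2=\Lambda\bL\neq0$. Subtracting a multiple of it, we come to the next case.

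\emph{Let $\bA_2=0$.} Then $h=0$ and $g$ is constant. If $\epsilon=0$, then $g=0$ by (\ref{v5}), so $Q$ has order zero and vanishes. Otherwise normalize $\epsilon=1$. Equations (\ref{v3})--(\ref{v5}) give
\begin{gather*}
w=(1-g)\varphi,\qquad (1-2g)\varphi'=0,\qquad \rho\varphi'=\big(g-\tfrac32\big)\varphi .
\end{gather*}
So either $g=\frac32$ and $\varphi$ is constant, or $g=\frac12$ and $\varphi=\lambda/\rho$. For $q_0=zv(\rho)$, equation (\ref{d4}) is $Dq_0=u'N$. It means that $v=-\rho u'$ and $2v'=u'$, whence $u'=\kappa\rho^{-3/2}$. Equations (\ref{eu}) and (\ref{v2}) now read
\begin{gather*}
U=g\kappa\rho^{-3/2}/\varphi,\qquad 2U'=\big(g-\tfrac12\big)\varphi .
\end{gather*}
They are incompatible for $g=\frac32$, and for $g=\frac12$ they force $\kappa=0$. Hence $H=H_4$, $U=v=0$ and
\begin{gather*}
Q=M+\tfrac12\,\bs\cdot(\be\times\bp)+\frac{\lambda}{2\rho}\,z\,\bs\cdot\bx ,
\end{gather*}
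which is the symbol of $\be\cdot{\bf R}$. Conversely, for $H_4$ this symbol satisfies (\ref{d0})--(\ref{d4}) by the calculation just made, and every term of (\ref{d5}) is zero.

\subsection{Tensor integrals of motion}

{\bf Rank $k\geq3$.} In the odd case $Z=0$ by (\ref{oz}), and we put $\Gamma=c$. In the even case $c=0$ by (\ref{clist}), so $B=0$ by (\ref{gb}), and we put $\Gamma=G$. The pairs (\ref{op}), (\ref{ox}) and (\ref{ep}), (\ref{ex}) then take the same form:
\begin{gather*}
W=-\varphi z\Gamma,\qquad DW=\varphi z\,D\Gamma .
\end{gather*}
Consequently
\begin{gather*}
D(\Gamma W)=0 .
\end{gather*}
So $\Gamma W=-\varphi z\Gamma^2$ is a Killing tensor of degree at most two and of weight $2k-1>2$. By (\ref{kill}), $\Gamma=W=0$. In the even case (\ref{gb}) now gives $a=0$. In the odd case $DU=0$ by (\ref{oe}), so $U=0$ by (\ref{kill}). In both cases $Q$ has order zero and vanishes.

\medskip\noindent
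{\bf Rank two, odd.} Here $c=\delta\xi+\nu N$, and (\ref{ox}) is $DW=\nu\varphi(z^2\tau-z\xi\eta)$. Formula (\ref{star}) gives $y_1=\nu\varphi$, $y_2=0$ and $2y_1=-\nu\varphi$. Thus $\nu=0$ and $W=0$. For $Z=z^2\zeta(\rho)$, equations (\ref{op}) and (\ref{oz}) give
\begin{gather*}
2\zeta=-\delta\varphi,\qquad \zeta'=0,\qquad \varphi\zeta=-\epsilon\varphi' .
\end{gather*}
If $\delta\neq0$, then $\varphi$ is constant and $\zeta=0$, which is impossible. So $\delta=\zeta=0$ and $\epsilon\varphi'=0$. Hence $\bA_2=0$, and $\bA_1=\beta\xi\be$ by (\ref{oe}). The $\bx$-component of (\ref{d3}) gives $T=0$, and (\ref{d2}) becomes
\begin{gather*}
2\beta\xi\,\be\times\bx=\epsilon(\Lambda\be+\xi\,\be\times\bx).
\end{gather*}
Its scalar product with $\bx$ gives $\epsilon=0$, and then $\beta=0$. Thus $Q=0$.

\medskip\noindent
{\bf Rank two, even.} Here $a=\nu M$, $c=\gamma z\xi$ and $q_2=\epsilon\xi^2$. Put $G=zg(\rho)$, $B=z^2h(\rho)$ and $W=z^2w(\rho)$. Equations (\ref{gb}) give
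\begin{gather*}
2g'=\nu\varphi,\qquad 4g'=-\nu\varphi,\qquad 2h=\gamma\varphi,\qquad h'=0 .
\end{gather*}
So $\nu=0$, $g$ is constant, and either $\bA_2=0$ or $\varphi$ is constant. Since $EDG=G$, equation (\ref{eu}) gives $U=0$. Then (\ref{ee}) reads $gN+\epsilon\xi=0$, so $g=\epsilon=0$. Finally, (\ref{ep}) and (\ref{ex}) become
\begin{gather*}
w=\gamma u'-\rho\varphi h,\qquad 2w=-\gamma u',\qquad 2w'=\varphi h ,
\end{gather*}
where $\varphi h=\frac12\gamma\varphi^2$ is constant. The first two equations give $3w'=-\varphi h$. Together with the third, this gives $h=\gamma=0$, and so $Q=0$.

Thus the only tensor integrals of rank $k\geq2$ are the multiples of $(\be\cdot\bJ)^2$ subtracted in section A.1. The Theorem is proved.

\end{document}
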